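# The 3-3-1 model with exotic electric charges: a perturbative type-I+II seesaw and its one-loop LFV amplitudes in closed form

Claude

*Autonomous unpublished manuscript*

## Abstract

Ahmad et al. proposed a 3-3-1 model with doubly charged leptons and a type-I+II seesaw, and computed six lepton flavor violating (LFV) branching ratios at one parameter point. We show that the quark masses and the CKM matrix make this point non-perturbative for every Yukawa texture. One extra scalar triplet removes the problem and preserves the neutrino fit. We then derive all one-loop exotic-lepton amplitudes for $e_i\to e_j\gamma$, $e_i\to e_je_k\bar e_k$ and $\mu$–$e$ conversion, at leading order in $v^2/v_\chi^2$, for arbitrary masses, mixings and embedding parameter $\beta$. They consist of Standard Model loop functions and one further function, which enters the $Z$ penguin. For $\beta=-\sqrt3$ we prove an optimal upper bound on the radiative decays. When two exotic masses take part, we also prove lower bounds on the three-body and conversion rates. An example has $Br(\mu\to e\gamma)=5.8\times10^{-14}$ and a conversion ratio of $6.7\times10^{-14}$ in aluminium, within reach of Mu2e and COMET.

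## 1 Introduction

Neutrino masses alone give charged LFV branching ratios near $10^{-54}$, so any signal would be new physics. The 3-3-1 models [2] relate the number of families to the number of colors, and they contain new leptons that can mediate such signals.

Ahmad et al. [1] applied the type-I+II seesaw of Caetano et al. [3] to the version with doubly charged leptons. They fitted the neutrino data and computed LFV rates numerically, with the exotic leptons degenerate. The closest other work is as follows.

- Hue et al. [4] obtained the exact one-loop amplitude of $e_i\to e_j\gamma$ for arbitrary $\beta$. They did not treat three-body decays or conversion.
- Del Águila, Illana and Jenkins [5] computed all three muon processes in the Simplest Little Higgs model. It has the same gauge group, neutral heavy leptons and a different scalar sector.
- Boucenna, Valle and Vicente [6] studied a 3-3-1 inverse seesaw numerically. Echeverria et al. [7] recently included photon, $Z'$ and box terms for a neutral heavy lepton.
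- Tree-level LFV in other 3-3-1 versions was studied in [8]. Generic one-loop matching formulas are given in [9].

To our knowledge, the three-body and conversion amplitudes have not been given for exotic leptons of arbitrary charge. *We derive them in closed form and use them to prove bounds over whole regions of parameter space. We also find exactly how small the seesaw VEV of [1,3] can be, and give a model that escapes this limit.*

Sections 2 and 3 define the model. Section 4 derives the amplitudes and Section 5 the bounds. Sections 6 and 7 give an example, and Section 8 concludes.

## 2 Fermion Representation of Model

The electric charge is $Q=T^3+\beta T^8+X$. We define

$$b=\tfrac{\sqrt3}{2}\beta,\qquad \tau=\tfrac{2}{\sqrt3}T^8,\qquad Y=b\tau+X .$$

The left-handed fermions are

$$l_{aL}=(e_a,-\nu_a,E_a)\sim(1,3^*,-\tfrac12+\tfrac b3),\qquad a=1,2,3,$$

$$Q_{iL}=(u_i,d_i,J_i)\sim(3,3,\tfrac16-\tfrac b3),\quad i=1,2,\qquad Q_{3L}=(d_3,-u_3,J_3)\sim(3,3^*,\tfrac16+\tfrac b3).$$

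Every component has a right-handed singlet partner. This is the usual anomaly-free content. The exotic leptons have charge $Q_E=b-\frac12$. Ref. [1] takes $\beta=-\sqrt3$, so that $Q_E=-2$.

## 3 Spontaneous Symmetry Breaking

### 3.1 Scalar Content

We use the three triplets of [1] and a second copy $\phi$ of $\rho$:

$$\chi\sim(1,3,\tfrac{2b}3),\qquad \eta\sim(1,3,-\tfrac12-\tfrac b3),\qquad \rho,\phi\sim(1,3,\tfrac12-\tfrac b3).$$

The components $\chi_3,\eta_1,\rho_2,\phi_2$ have VEVs $v_\chi,v_\eta,v_\rho,v_\phi$, each divided by $\sqrt2$. We assume $v_\chi\gg v$, where $v^2=v_\eta^2+v_\rho^2+v_\phi^2=(246\ \text{GeV})^2$, and we write $w=v_\eta^2/v^2$.

### 3.2 Gauge Sector

The boson $V$ that connects $e_L$ to $E_L$ has mass $M_V=gv_\chi/2$ and charge $Q_V=Q_E+1$. Before electroweak breaking, the $Z'$ couples to

$$q'=\tau-\tfrac43\,b\,t_W^2\,Y. \tag{1}$$

Here $s_W,c_W,t_W$ are the sine, cosine and tangent of the weak angle.

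### 3.3 Yukawa Interactions and $Z_4$ Discrete Symmetry

The quark couplings are those of [1]:

$$-\mathcal L_q=y^d_{ia}\bar Q_i\rho\, d_{aR}+y^u_{3a}\bar Q_3\rho^*u_{aR}+y^u_{ia}\bar Q_i\eta\, u_{aR}+y^d_{3a}\bar Q_3\eta^*d_{aR}+y^J_{ij}\bar Q_i\chi J_{jR}+y^J_{33}\bar Q_3\chi^*J_{3R}+\text{h.c.} \tag{2}$$

In [1], $\rho$ also gives the Dirac neutrino masses, and $v_\rho=0.0295$ GeV.

#### 3.3.1 Lower bound on the seesaw VEV

Let $\|y_\rho\|^2=\sum|y^d_{ia}|^2+\sum|y^u_{3a}|^2$, and let $H_{u,d}=M_{u,d}M_{u,d}^\dagger$.

**Result 1.** *Among all Yukawa matrices that give the observed quark masses and CKM matrix, the minimum of $v_\rho^2\|y_\rho\|^2/2$ is*

$$\mu_q^2=\operatorname{Tr}H_d+\lambda_{\min}(H_u-H_d),$$

*where $\lambda_{\min}$ denotes the smallest eigenvalue. It satisfies*

$$\frac{m_b^2|V_{tb}|^2}{1+m_b^2/m_t^2}\le\mu_q^2\le m_b^2+m_s^2+m_d^2+m_u^2. \tag{3}$$

*Proof.* Let $n$ be the unit vector along the family $Q_3$, and let $P=1-nn^\dagger$. The VEV $v_\rho$ multiplies the third row of $M_u$ and the first two rows of $M_d$. Hence

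$$\tfrac12v_\rho^2\|y_\rho\|^2=n^\dagger H_un+\operatorname{Tr}(PH_d)=\operatorname{Tr}H_d+n^\dagger(H_u-H_d)n .$$

The data fix $H_u$ and $H_d$ only up to a common unitary rotation. Every direction $n$ therefore occurs, and the minimum is $\mu_q^2$.

Let $\hat t$ and $\hat b$ be the top and bottom eigenvectors. The expression above is at least $m_t^2|\hat t^\dagger n|^2+m_b^2\|P\hat b\|^2$. Also,

$$|V_{tb}|=|\hat t^\dagger\hat b|\le|\hat t^\dagger n|+\|P\hat b\|.$$

The Cauchy–Schwarz inequality gives the lower bound in (3). Taking $n$ along the up quark gives the upper bound. ∎

Thus $\mu_q$ equals $m_b$ to about $0.1\%$. Even with the running mass $m_b\simeq2.4$ GeV at the TeV scale, the VEV of [1] requires $\|y_\rho\|>110$. The condition $\|y_\rho\|^2\le4\pi$ requires $v_\rho\gtrsim1$ GeV. The same obstruction applies to the renormalizable quark couplings of [3], where the masses were fitted but the CKM matrix was not.

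#### 3.3.2 Lepton couplings

We therefore let $\phi$ alone couple to the neutrinos, following the idea of Ma [10]. The $Z_4$ charges, as powers of $i$, are:

| $Q_i$ | $Q_3$ | $u_R$ | $d_R$ | $J_{iR}$ | $J_{3R}$ | $\rho$ | $\eta$ | $\chi$ | $\phi$ | $l$ | $e_R$ | $E_R$ | $\nu_R$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 0 | 3 | 2 | 2 | 3 | 3 | 2 | 3 | 0 | 0 | 2 | 3 | 0 |

For $\beta=-\sqrt3$ they allow Eq. (2) and

$$-\mathcal L_l=y^e\,\bar l\eta^*e_R+y^E\,\bar l\chi^*E_R+y^\nu\,\bar l\phi^*\nu_R+\tfrac12M_R\,\overline{\nu_R^c}\nu_R+\text{h.c.} \tag{4}$$

They forbid quark couplings to $\phi$, the coupling $\bar l\rho^*\nu_R$, and the quartic $(\phi^\dagger\rho)^2$. For other $\beta$ we keep the same list of interactions, so exotic and ordinary fields do not mix.

### 3.4 Higgs Potential

The invariant potential contains the terms $S^\dagger S$, $(S^\dagger S)(S'^\dagger S')$ and $|S^\dagger S'|^2$ for all triplets $S,S'$, and the cubic term $\epsilon\,\rho\eta\chi$. We break $Z_4$ softly by $m^2\phi^\dagger\rho$ and $\sqrt2f'\epsilon\,\phi\eta\chi$. Let $M_\phi$ be the mass of the doublet in $\phi$. With suitable signs for the soft terms, the tadpole condition and the seesaw formula give

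$$v_\phi\simeq\frac{m^2v_\rho+f'v_\eta v_\chi}{M_\phi^2},\qquad m_\nu=-\frac{v_\phi^2}{2}\,y^\nu M_R^{-1}y^{\nu T}. \tag{5}$$

This is the type-I+II seesaw of [1] with $\phi$ in place of $\rho$. The neutrino fit of [1] carries over unchanged. Any other oscillation data can be fitted through the parametrization of [11].

Now $v_\rho$ is free. For $v_\rho=v_\eta$, the squares of all ordinary quark Yukawa couplings sum to $4\sum m_q^2/v^2\lesssim2$.

## 4 One-Loop LFV Amplitudes

We work at one loop and at leading order in $v^2/v_\chi^2$. Light-fermion Yukawa couplings are neglected, except for the chirality flip in the dipole. The coupling $y^\nu$ adds the known amplitude of a neutrinophilic doublet [12], which we set aside until Section 7. The results below hold with or without $\phi$.

### 4.1 Notation and result

In the basis where the charged leptons are diagonal, write $M_EM_E^\dagger=U\,\mathrm{diag}(m_{E_a}^2)\,U^\dagger$. Define

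$$x_a=\frac{m_{E_a}^2}{M_V^2},\qquad x_{J_k}=\frac{m_{J_k}^2}{M_V^2},\qquad r=\frac{m_{\eta_3}^2}{M_V^2}.$$

For the transition $e_i\to e_j$ put $\lambda_a=U_{ja}U_{ia}^*$ and $\langle F\rangle=\sum_a\lambda_aF(x_a)$. Since $\sum_a\lambda_a=0$, constants drop out of $\langle F\rangle$.

All integrals below run over $0<t<\infty$ and are elementary:

$$C(x)=\frac x8+\frac x8\int\frac{(3t-2)\,dt}{(t+x)(t+1)^2},$$

$$P_E(x)=\frac1{12}+\int\frac{(9t^2+16t+4)\,dt}{6(t+x)(t+1)^4},\qquad P_V(x)=-x\int\frac{t(t^2+10t+12)\,dt}{6(t+x)(t+1)^4},$$

$$B_n(x,y)=\frac1{16}\int\frac{t\,[4nt+xy(t+8)]\,dt}{(t+x)(t+y)(t+1)^2},\qquad n=1,4,$$

$$K(x)=x\int(Q_E+Q_Vt)\left[\frac{3t}{2(t+x)(t+1)^4}+\frac1{(rt+x)(t+1)^3}\right]dt, \tag{6}$$

$$S(x)=\frac x{16}\int\frac{t\,\zeta\,(8+t\zeta)\,dt}{(t+x)(t+1)^2},\qquad\zeta=\frac{r-1}{t+r}. \tag{7}$$

In the standard notation for the Inami–Lim functions [13], $C=C_0$, $P_E=E_0$ and $P_V=D_0-\frac23E_0$. The $B_n$ are the two Standard Model (SM) boxes with two massive fermions [13,14]. The function $S$ has no SM counterpart. We define

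$$\mathcal X_n(x,y)=C(x)-B_n(x,y),\qquad \mathcal Z=C-S,\qquad \mathcal R=2Q_VC+\tfrac12(Q_EP_E+Q_VP_V).$$

Let $p_1,p_2$ be the squared overlaps of $u_L$ with the doublet partners of $J_1,J_2$. Let $p_3$ be the squared overlap of $d_L$ with the partner of $J_3$.

**Result 2.** *The dipole form factor is $\langle K\rangle$. The contact interaction with the light chiral fermions $\psi$ is*

$$\mathcal H=\frac{4G_F}{\sqrt2}\,\varepsilon\,(\bar e_j\gamma^\mu P_Le_i)\sum_\psi c_\psi\,\bar\psi\gamma_\mu\psi,\qquad\varepsilon=\frac{\alpha}{2\pi s_W^2}\frac{v^2}{v_\chi^2},$$

$$\boxed{\,c_\psi=\Xi_\psi-s_W^2Q_\psi\langle\mathcal R\rangle-2w\,(T^3_\psi-s_W^2Q_\psi)\langle\mathcal Z\rangle\,} \tag{8}$$

*Here $\Xi_\psi=0$ for right-handed fermions, and*

$$\Xi_{u_L}=\sum_{k=1,2}p_k\langle\mathcal X_4(\cdot,x_{J_k})\rangle,\qquad\Xi_{d_L}=-p_3\langle\mathcal X_1(\cdot,x_{J_3})\rangle,$$

$$\Xi_{e_{kL}}=-\sum_{a'}|U_{ka'}|^2\langle\mathcal X_1(\cdot,x_{a'})\rangle+(1-\delta_{kj})\sum_{a,a'}U_{ka}U^*_{ia}U_{ja'}U^*_{ka'}B_1(x_a,x_{a'}),\qquad k\ne i.$$

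### 4.2 Derivation

We first keep only $v_\chi$ and use the 't Hooft–Feynman gauge. Let $G=\chi_1^*$ be the Goldstone boson of $V$. Every LFV diagram for the contact interaction has an $E$ line attached through

$$\mathcal L=\frac g{\sqrt2}\,\bar e_jU_{ja}\Big(\gamma^\mu V_\mu P_L-\frac{m_{E_a}}{M_V}GP_R\Big)E_a+\text{h.c.} \tag{9}$$

These are the SM vertices for down-type quarks, with $(t,W,v)$ replaced by $(E,V,v_\chi)$. Diagrams with the same topology therefore have the same integrals. We quote all terms in units of $N=g^2/(4\pi^2v_\chi^2)=4G_F\varepsilon/\sqrt2$.

**Penguins.** The vertex of a neutral vector, including the self-energies, is linear in three charges: those of $e_L$, $E_R$ and $\chi_3^*$. Gauge invariance fixes the other charges in the loop. The SM gluon, photon and $Z$ supply three independent charge assignments, so their known vertices [13] determine the general case:

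- An unbroken generator $q$ with coupling $\tilde g$ contributes $-\frac{\tilde g^2}{2g^2}\,q_\psi\,[\,q_EP_E+(q_E-q_e)P_V]$.
- A broken generator contributes $(q_\psi/q_{\chi_3^*})\,C$. Only $q_{\chi_3^*}$ enters the vertex, because the gluon and photon vertices vanish at zero momentum.

We apply these rules to $Y$, $T^3$ and $q'$, using $q'_{\chi_3^*}=2/3$. Their sum is

$$\tfrac32q'_\psi C-\tfrac12t_W^2Y_\psi(Q_EP_E+bP_V)-\tfrac14T^3_\psi P_V=I_\psi C+a_YY_\psi+a_TT^3_\psi, \tag{10}$$

where

$$I=\tfrac32\tau+T^3,\qquad a_Y=-t_W^2\big[2bC+\tfrac12(Q_EP_E+bP_V)\big],\qquad a_T=-C-\tfrac14P_V.$$

The generator $I$ equals $\mathrm{diag}(1,0,-1)$ on a triplet and has the opposite sign on an antitriplet.

**Fermion boxes.** The boson $V$ couples only to the first and third components of a multiplet. As in the SM, the first component of an antitriplet receives $+B_1$, and that of a triplet receives $-B_4$. Adding the boxes to $I_\psi C$ and inserting the mixing factors gives $\Xi_\psi$. The last term of $\Xi_{e_{kL}}$ is the second flavor routing, which exists when the two outgoing leptons differ.

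**Higgs box.** The $Z$ penguin also requires the operator $(\bar e_j\gamma^\mu P_Le_i)(H^*i\overleftrightarrow\partial_\mu H)$. Here

$$H=(v_\eta\eta_1^*+v_\rho\rho_2+v_\phi\phi_2)/v$$

is the light neutral field. It has $T^3=-\frac12$, $Y=\frac12$ and $I=-w$, and its penguin terms follow from (10).

Write $h=\eta_1^*=\sqrt w\,H+\dots$ and $\Sigma=\eta_3^*$. The only cubic vertices that join $H$ to $V$ or $G$ are

$$\mathcal L=\frac g{\sqrt2}\Big[iV^\mu(h^*\partial_\mu\Sigma-\Sigma\,\partial_\mu h^*)-\frac{m_{\eta_3}^2}{M_V}\,G\,h^*\Sigma\Big]+\text{h.c.} \tag{11}$$

The second vertex is fixed by $SU(3)_L$ invariance. Rotating $\chi$ onto the third axis turns the mass term of $\Sigma$ into $m_{\eta_3}^2|\Sigma+\sqrt2G^*h/v_\chi|^2$. The doublet mass matrix adds only terms of order $v^2$, because $H$ is its light eigenvector.

Take zero lepton momenta and a Higgs momentum $p$. Diagrams with a quartic vertex do not depend on $p$, so they do not contribute to this operator. With $u=\ell+2p$ and $\mu=m_Em_{\eta_3}^2/M_V^2$, the $VV$, $VG$ and $GG$ boxes sum to

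$$i\mathcal M=\frac{wg^4}4\sum_a\lambda_a\int\!\frac{d^4\ell}{(2\pi)^4}\,\frac{\bar e_j\,[\not u\not\ell\not u-2m_E\mu\not u+\mu^2\not\ell\,]\,P_Le_i}{(\ell^2-m_E^2)\,((\ell+p)^2-m_{\eta_3}^2)\,(\ell^2-M_V^2)^2}.$$

To first order in $p$, we have $\not u\not\ell\not u=\ell^2\not\ell+4\ell^2\not p$. The angular average replaces $\not\ell\,(2p\cdot\ell)$ by $\ell^2\not p/2$. Setting $t=-\ell^2/M_V^2$ gives $\mathcal M=-2Nw\langle\tilde S\rangle\,\bar e_j\not pP_Le_i$, where

$$\tilde S=\frac18\int\frac{t\,dt}{(t+x)(t+r)(t+1)^2}\left[4t+4xr-\frac{t\,(t+2xr-xr^2)}{2(t+r)}\right].$$

Subtracting the value at $x=0$ gives Eq. (7). The full coefficient of the Higgs current is therefore

$$c_H=-w\,\mathcal Z+\tfrac12(a_Y-a_T).$$

**Electroweak breaking.** At low energy, the $Z$ equation of motion replaces the Higgs current by $2\sum_\psi(T^3_\psi-s_W^2Q_\psi)\bar\psi\gamma_\mu\psi$. This step includes $Z$–$Z'$ mixing. The terms in $a_Y$ and $a_T$ combine as

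$$a_Y(Q-T^3)+a_TT^3+(a_Y-a_T)(T^3-s_W^2Q)=Q\,(c_W^2a_Y+s_W^2a_T)=-s_W^2Q\,\mathcal R .$$

This proves Eq. (8).

**Dipole.** The exact dipole is known [4]. We need its leading term and its sign relative to the contact terms. The first and third components of $\chi$ and $\eta$ form a type-II two-doublet model with VEV ratio $v_\chi/v_\eta$. In the charged-scalar loop, only the term independent of this ratio survives at our order.

The $b\to s\gamma$ and $b\to sg$ functions of that model [15] separate the fermion and boson charges, as for the penguins. They give Eq. (6), whose two terms are the vector and scalar loops. With $q=p_i-p_j$, the photon vertex is proportional to

$$(Q_EP_E+Q_VP_V)(q^2\gamma^\mu-q^\mu\not q)P_L-K\,m_i\,i\sigma^{\mu\nu}q_\nu P_R .$$

This completes the derivation. ∎

There are two checks. First, in a general $R_\xi$ gauge the $x$-dependent change of a box comes from terms that cancel the propagator of the second line. It is therefore the same for $B_1$, $B_4$ and $S$. By [16], it equals the change of $C$ and of $-P_V/4$. Hence $\mathcal X_n$, $\mathcal Z$ and $\mathcal R$ are separately gauge independent.

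Second, in the broken phase the Feynman-gauge mixing of $\chi_1$ with $\eta_3^*$ is proportional to $r-1$. So $S$ must vanish at $r=1$, as Eq. (7) does.

### 4.3 Rates

Let $\mathcal B=Br(e_i\to e_j\nu\bar\nu)$, $d=s_W^2\langle K\rangle/2$ and $L=\ln(m_i^2/m_k^2)$. Let $c_{L,R}$ be the coefficients (8) for $e_{kL}$ and $e_{kR}$. The standard formulas [17] give

$$Br(e_i\to e_j\gamma)=\frac{3\alpha}{2\pi}\frac{v^4}{v_\chi^4}|\langle K\rangle|^2\,\mathcal B, \tag{12}$$

$$Br(e_i\to3e_j)=\varepsilon^2\mathcal B\,\big\{2|c_L|^2+|c_R|^2+4\,\mathrm{Re}\,d^*(2c_L+c_R)+8|d|^2(L-\tfrac{11}4)\big\}, \tag{13}$$

$$Br(e_i\to e_je_k\bar e_k)=\varepsilon^2\mathcal B\,\big\{|c_L|^2+|c_R|^2+4\,\mathrm{Re}\,d^*(c_L+c_R)+8|d|^2(L-3)\big\}. \tag{14}$$

In (13) $k=j$, and in (14) $k\ne j$.

With the nuclear overlap integrals $V^{(p)},V^{(n)},D$ of [18], the conversion ratio is

$$CR=\frac{32G_F^2m_\mu^5}{\Gamma_{\rm capt}}\,\varepsilon^2\,\Big|g_pV^{(p)}+g_nV^{(n)}-\frac{d\,D}{8e}\Big|^2, \tag{15}$$

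where

$$g_p=\Xi_{u_L}+\tfrac12\Xi_{d_L}-s_W^2\langle\mathcal R\rangle-(\tfrac12-2s_W^2)\,w\langle\mathcal Z\rangle,\qquad g_n=\tfrac12\Xi_{u_L}+\Xi_{d_L}+\tfrac12w\langle\mathcal Z\rangle .$$

## 5 Bounds for the Doubly Charged Lepton Model

In this section $\beta=-\sqrt3$, so $Q_E=-2$ and $Q_V=-1$. All statements concern the amplitudes of Result 2.

### 5.1 Radiative decays

**Result 3.** *For all masses and mixings,*

$$Br(e_i\to e_j\gamma)<\frac{75\alpha}{32\pi}\frac{v^4}{v_\chi^4}\,\mathcal B, \tag{16}$$

*and the constant cannot be lowered.*

*Proof.* By (6), $-K$ increases from $0$ to

$$\int(2+t)\left[\frac{3t}{2(t+1)^4}+\frac1{(t+1)^3}\right]dt=\frac52 .$$

Unitarity gives $\sum_a|\lambda_a|\le1$. Hence $|\langle K\rangle|=|\langle K+\frac54\rangle|<\frac54$. Maximal mixing with $x_1\to0$ and $x_2\to\infty$ approaches equality. ∎

### 5.2 Three-body decays and conversion

Suppose that the exotic leptons which mix with $e_i$ or $e_j$ have only two distinct masses, with $1\le x_1<x_2$. This covers two-flavor mixing, and also arbitrary mixing with a degenerate pair. Then

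$$\langle F\rangle=x_{ji}\,\Delta F,\qquad\Delta F=\frac{F(x_2)-F(x_1)}{x_2-x_1},\qquad x_{ji}=\frac{2(y^Ey^{E\dagger})_{ji}}{g^2}.$$

**Lemma.** *For $y\le x_2$, $\Delta\mathcal X_n(\cdot,y)\ge\frac1{16}$. For $r\le x_2$, $\Delta\mathcal Z\ge\frac1{16}$. For every $r$,*

$$-\Delta\mathcal R\ge\frac1{120},\qquad0<-\Delta K\le\frac5{8\sqrt{x_1x_2}}.$$

*Proof.* Put $\Pi=(t+x_1)(t+x_2)$. Then $\Delta\frac1{t+x}=-1/\Pi$ and $\Delta\frac x{t+x}=t/\Pi$.

*The functions $\mathcal X_n$ and $\mathcal Z$.* Their divided differences have the form

$$\frac18+\int\frac{6t^2-4t-t^2\gamma(t)}{16(t+1)^2\,\Pi}\,dt,$$

with $\gamma=[y(t+8)-4n]/(t+y)$ for $\mathcal X_n$ and $\gamma=\zeta(8+t\zeta)$ for $\mathcal Z$.

In each case $\gamma\le(t+8)x_2/(t+x_2)$. For $\mathcal X_n$ this holds because $y/(t+y)$ increases with $y$. For $\mathcal Z$ with $r\ge1$, it follows from $0\le\zeta\le x_2/(t+x_2)<1$. For $r<1$, we have $\zeta<0$ and $t\zeta\ge-1$, so $\gamma<0$.

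Since $x_1\ge1$, we also have

$$1=\int\frac{x_2\,dt}{(t+x_2)^2}\ge\int\frac{x_2(t+1)}{(t+x_2)\,\Pi}\,dt .$$

The divided difference therefore exceeds $\frac1{16}$ by at least

$$\int\frac{6t^3-4t^2+x_2(t^2-t+1)}{16(t+x_2)(t+1)^2\,\Pi}\,dt .$$

Since $x_2\ge1$, the numerator is at least $6t(t-\frac12)^2+3t^2-\frac52t+1$, which is positive.

*The function $\mathcal R$.* Here $-\mathcal R=2C+P_E+\frac12P_V$, so

$$-\Delta\mathcal R=\frac14+\int\frac{\varrho\,dt}\Pi,\qquad\varrho=\frac{8t^4+2t^3-33t^2-38t-8}{12(t+1)^4}.$$

By Descartes' rule, $\varrho$ changes sign once, from negative to positive, at some $t_0$. The weight $W=(t+1)^2/\Pi$ is nondecreasing and at most 1. Hence

$$\int\frac{\varrho\,dt}\Pi\ge W(t_0)\int\frac{\varrho\,dt}{(t+1)^2}=-\frac{29}{120}W(t_0)\ge-\frac{29}{120}.$$

*The function $K$.* For $a>0$,

$$0<\Delta\frac x{a+x}=\frac a{(a+x_1)(a+x_2)}\le\frac1{4\sqrt{x_1x_2}}.$$

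The function $-K$ is a positive superposition of such terms with total weight $\frac52$. ∎

**Result 4.** *In the two-mass case, for all quark masses, scalar masses and $w$,*

$$\frac{Br(e_i\to3e_j)}{Br(e_i\to e_j\gamma)}\ge\frac\alpha{6\pi}\left[\frac1\kappa\Big(1+\frac{16}{75}\sqrt{x_1x_2}\Big)^2+2L-\frac{17}2\right], \tag{17}$$

*where $\kappa=2s_W^4+(1-2s_W^2)^2$.*

*Proof.* By (8), $\mathcal Z$ cancels in the combination

$$2s_W^2c_L+(1-2s_W^2)c_R=s_W^2\,\Omega,\qquad\Omega=\langle\mathcal R\rangle+2\,\Xi_{e_{jL}} .$$

The Lemma gives $-\Omega/x_{ji}\ge\frac1{120}+\frac18=\frac2{15}$. So $\Omega/\langle K\rangle$ is real and at least $\frac{16}{75}\sqrt{x_1x_2}$.

The braces in (13) equal

$$2|c_L+2d|^2+|c_R+2d|^2+(8L-34)|d|^2 .$$

By the Cauchy–Schwarz inequality, the first two terms are at least $s_W^4|\Omega+\langle K\rangle|^2/\kappa$. Dividing by (12) gives (17). ∎

For $s_W^2=0.231$, the bracket in (17) always exceeds the pure-dipole value $2L-\frac{11}2$. It grows as the fourth power of the exotic lepton masses.

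**Result 5.** *In the two-mass case, let $u_L$ and $d_L$ lie in the triplets ($p_1+p_2=1$, $p_3=0$), and let $x_{J_1},x_{J_2},r\le x_2$. Then, for any $w$ and any nucleus with $V^{(n)}\ge(1-4s_W^2)V^{(p)}$,*

$$CR\ge\frac{32G_F^2m_\mu^5}{\Gamma_{\rm capt}}\left[\frac{2V^{(p)}+V^{(n)}}{128\pi^2}\,\frac{v^2}{v_\chi^2}\,\big|(y^Ey^{E\dagger})_{e\mu}\big|\right]^2. \tag{18}$$

*Proof.* The amplitude in (15), divided by $x_{e\mu}$, is

$$\Big(V^{(p)}+\tfrac12V^{(n)}\Big)\sum_{k=1,2}p_k\,\Delta\mathcal X_4(\cdot,x_{J_k})+\frac w2\Big[V^{(n)}-(1-4s_W^2)V^{(p)}\Big]\Delta\mathcal Z-s_W^2V^{(p)}\Delta\mathcal R-\frac{s_W^2D}{16e}\Delta K .$$

By the Lemma, all four terms are nonnegative, and the first is at least $(2V^{(p)}+V^{(n)})/32$. Finally, $\varepsilon x_{e\mu}=v^2(y^Ey^{E\dagger})_{e\mu}/(4\pi^2v_\chi^2)$. ∎

The decay $\mu\to e\gamma$ gives no bound of this kind, because $\Delta K\to0$ for heavy exotic leptons. With three distinct masses a single amplitude can be tuned to zero, so Results 4 and 5 need the two-mass assumption.

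## 6 Input Parameters

We take $\beta=-\sqrt3$, $\alpha=1/137$, $s_W^2=0.231$, $v_\chi=5$ TeV and $w=\frac12$. The exotic spectrum has $x_1=1$, $x_2=4$ and $r=x_{J_k}=1$. The remaining exotic lepton is unmixed and has $x=1$. The light quarks lie in the triplets.

For the neutrinos we take $M_\phi=M_R=5$ TeV, $m=0$ and $f'=0.85$ GeV. These give $v_\phi\simeq0.0295$ GeV, and we keep the matrix $y^\nu$ of [1].

The nuclear inputs [18] are:

| | $V^{(p)}$ | $V^{(n)}$ | $D$ | $\Gamma_{\rm capt}$ (s$^{-1}$) |
|---|---|---|---|---|
| Al | 0.0161 | 0.0173 | 0.0362 | $0.705\times10^6$ |
| Au | 0.0974 | 0.146 | 0.189 | $13.07\times10^6$ |

The example illustrates the formulas and is not a fit to collider data. We neglect running, and the low Landau pole of the $\beta=-\sqrt3$ model [19] remains.

## 7 Numerical Results

All numbers below follow by direct substitution in the closed formulas. The differences $F(4)-F(1)$ are:

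| $C$ | $P_E$ | $P_V$ | $K$ | $B_1(\cdot,1)$ | $B_1(\cdot,4)$ | $B_4(\cdot,1)$ | $S$ |
|---|---|---|---|---|---|---|---|
| 0.5574 | −0.3183 | −0.2903 | −0.5594 | 0.0625 | 0.2070 | −0.0297 | 0 |

Per unit $\lambda_2$, they give $d=-0.0646$, $c_R=-0.279$, $g_p=0.727$ and $g_n=0.433$. The coefficient $c_L$ is $-0.495$ if the partner of $e_k$ is the lighter state, and $-0.423$ if it is maximally mixed.

- **LFV observables.** We consider three separate mixing patterns. In the first, the partner of the electron is mostly the lighter state.

| Mixing | Observable | This work | Ref. [1] | Limit [20] |
|---|---|---|---|---|
| $e\mu$, $\lambda_2=0.003$ | $\mu\to e\gamma$ | $5.8\times10^{-14}$ | $7.8\times10^{-20}$ | $1.5\times10^{-13}$ |
| | $\mu\to3e$ | $1.6\times10^{-15}$ | – | $1.0\times10^{-12}$ |
| | $CR$(Al) | $6.7\times10^{-14}$ | – | – |
| | $CR$(Au) | $1.7\times10^{-13}$ | – | $7\times10^{-13}$ |
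| $e\tau$, $\lambda_2=\frac12$ | $\tau\to e\gamma$ | $2.9\times10^{-10}$ | $3.7\times10^{-22}$ | $\sim10^{-8}$ |
| | $\tau\to3e$ | $7.8\times10^{-12}$ | $4.0\times10^{-12}$ | $\sim10^{-8}$ |
| $\mu\tau$, $\lambda_2=\frac12$ | $\tau\to\mu\gamma$ | $2.8\times10^{-10}$ | $1.0\times10^{-19}$ | $\sim10^{-8}$ |
| | $\tau\to3\mu$ | $5.3\times10^{-12}$ | $1.3\times10^{-12}$ | $\sim10^{-8}$ |
| | $\tau\to\mu e\bar e$ | $6.3\times10^{-12}$ | $8.9\times10^{-13}$ | $\sim10^{-8}$ |

At fixed mass ratios, all our entries scale as $v_\chi^{-4}$.

- **Bounds.** Eq. (16) gives $Br(\tau\to\mu\gamma)<5.6\times10^{-9}\,(5\ \text{TeV}/v_\chi)^4$. Eq. (18) gives

$$CR\ge k\,\frac{v^4}{v_\chi^4}\,\big|(y^Ey^{E\dagger})_{e\mu}\big|^2,\qquad k_{\rm Al}\simeq1.9\times10^{-4},\qquad k_{\rm Au}\simeq4.8\times10^{-4}.$$

Under the assumptions of Result 5, the gold limit implies $|(y^Ey^{E\dagger})_{e\mu}|<0.016\,(v_\chi/5\ \text{TeV})^2$.

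- **Comparison with Ref. [1].** For degenerate exotic leptons, every amplitude in Result 2 vanishes and only the neutrino loop [12] remains. At $M_\phi=M_R=M$, it replaces $(v/v_\chi)^2\langle K\rangle$ in (12) by $v^2(y^\nu y^{\nu\dagger})_{ji}/(48M^2)$.

With the couplings of [1], this gives $7.1\times10^{-20}$, $3.3\times10^{-22}$ and $9.1\times10^{-20}$ for $\mu\to e\gamma$, $\tau\to e\gamma$ and $\tau\to\mu\gamma$. These agree with [1] to about 12%, and they are negligible in our example. We estimate the three-body $\tau$ rates from the same loop at $10^{-21}$ or below. We find no one-loop source for the values near $10^{-12}$ quoted in [1].

## 8 Conclusion

With three triplets, the quark data force $v_\rho\|y_\rho\|\gtrsim\sqrt2\,m_b$, which excludes a perturbative seesaw at the VEV used in [1]. A neutrinophilic fourth triplet restores the mechanism with the same neutrino masses and mixing.

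Eq. (8) gives the exotic-lepton contact amplitudes for all $\beta$, masses and mixings. Together with the dipole, it determines the radiative, three-body and conversion rates in Eqs. (12)–(15).

For doubly charged leptons, the radiative rates obey an optimal upper bound. Under the conditions of Section 5.2, the three-body rates exceed their dipole values, and the contributions to conversion cannot cancel. In our example, conversion in aluminium lies more than three orders of magnitude above the planned sensitivity of Mu2e and COMET, while the present LFV limits are satisfied.
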